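\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\PSpace}{\textup{PSpace}}
\newcommand{\NC}{\textup{NC}^2}

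\title{Narrow Witnesses and the Exact Complexity of Containment\\
for Unambiguous Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A register automaton reads words over an infinite relational structure and
remembers a bounded number of its elements. It is unambiguous if no word has two
accepting runs. Czerwi\'nski, Mottet and Quaas proved that containment in an
unambiguous register automaton over $(\N;=)$ is in ExpSpace. Boja\'nczyk,
Fijalkow, Klin and Moerman obtained an ExpTime algorithm for equivalence over
$(\N;=)$ and $(\Q;<)$, and left the exact complexity open. We prove that
universality, equivalence and containment are PSpace-complete, even with
guessing. Besides these two domains, the result covers the random partial order,
all finitely bounded free amalgamation classes of any arity, and their
superpositions with any number of linear orders. Over $(\N;=)$ and $(\Q;<)$ the
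problems are solvable in time $2^{O(k\log k)}n^{O(1)}$ for automata of size $n$
with $k$ registers, which is optimal under the Exponential Time Hypothesis. For
fixed $k$, containment is logspace equivalent to the same problem for finite
automata. The main step is to show that if there is a counterexample, then there
is one whose data are generated by a path decomposition of width $O(k)$.
\end{abstract}

\section{Introduction}

An automaton is \emph{unambiguous} if it accepts each word of its language in
exactly one way. For such an automaton, acceptance can be tested by counting
runs, and this makes problems tractable that are hard for nondeterministic
automata. For instance, universality of unambiguous finite automata is in
PTime~\cite{SH}, and indeed in $\NC$~\cite{Tzeng}. Colcombet~\cite{Colcombet}
surveys the subject.

The contrast is sharper for \emph{register automata} (RA)~\cite{KF} and their
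extension with \emph{guessing} (GRA)~\cite{KZ}. Here universality is undecidable
in general~\cite{NSV}, but decidable for the unambiguous variants, URA and GURA.
Containment of an RA in a URA over $(\N;=)$ was placed in 2-ExpSpace by Mottet
and Quaas~\cite{MQ}, in 2-ExpTime by Barloy and Clemente~\cite{BC}, and in
ExpSpace by Czerwi\'nski, Mottet and Quaas~\cite{CMQ}. The last paper also gives
a PSpace bound for a fixed number of registers, and treats order and guessing
for a single register.

The best bounds we know of are due to Boja\'nczyk, Fijalkow, Klin and
Moerman~\cite{BFKM}. They bound the length of chains of equivariant subspaces in
orbit-finite-dimensional vector spaces. From this they deduce that equivalence
of weighted register automata over $(\N;=)$ and $(\Q;<)$ is decidable in time
$2^{\mathrm{poly}(k)}n^{O(k)}$, for $k$ registers and $n$ orbits of states. They
also show that equivalence of GURA is in ExpTime, and in PTime for fixed $k$.
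They note the PSpace lower bound and leave the gap open.

Later work has extended the algebraic approach to further domains. Ghosh and
Lasota~\cite{GL} decide zeroness of weighted register automata without guessing
under a well-quasi-ordering assumption, with no complexity bound. Yang,
Boja\'nczyk and Klin~\cite{YBK} bound chains of subspaces for free amalgamation
classes of arity at most two, possibly with a generic linear order added, and, in
characteristic zero, for structures with suitable finite approximations.

\paragraph*{Our contribution}
We determine the complexity of containment for a large family of structures,
which we call \emph{layered domains} and define in Section~\ref{sec:prelim}. It
includes $(\N;=)$, $(\Q;<)$, the Rado graph, the generic hypergraphs with or
without a forbidden clique, the random partial order, and the expansions of all
these by generic linear orders.

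\begin{theorem}\label{thm:main}
Over every layered domain, deciding $L(\A)\subseteq L(\B)$ for a GRA $\A$ and a
GURA $\B$ is \PSpace-complete. So are universality and equivalence of GURA. If
the number of registers is fixed, then containment is logspace equivalent to
containment of a nondeterministic finite automaton in an unambiguous one, and it
is in $\NC$.
\end{theorem}

For the random partial order, and for general free amalgamation classes of arity
above two, we know of no earlier proof even of decidability. Our second result
removes the number of registers from the exponent of $n$.

\begin{theorem}\label{thm:time}
Let $n$ be the size of the input and $k$ its total number of registers. Over
$(\N;=)$ and $(\Q;<)$, the problems of Theorem~\ref{thm:main} are solvable in
time $2^{O(k\log k)}n^{O(1)}$. They are not solvable in time
$2^{o(k\log k)}n^{O(1)}$ unless the Exponential Time Hypothesis fails. Over every
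layered domain they are solvable in time $2^{\mathrm{poly}(k)}n^{O(1)}$.
\end{theorem}

The proofs work for weighted automata that are \emph{finitary}, meaning that
every word has finitely many accepting runs. Automata without guessing are
finitary, so we also close the gap left in~\cite{BFKM} for weighted register
automata over the rationals.

\begin{theorem}\label{thm:weighted}
Over every layered domain, the following problems are \PSpace-complete:
equivalence of finitary weighted GRA with rational weights, and containment of a
GRA in a GRA with at most $c$ accepting runs per word, where $c$ is given in
unary.
\end{theorem}

Our method analyses one carefully chosen counterexample. Three cancellation
arguments show that its data can be assembled from left to right out of pieces of
size $O(k)$ (Section~\ref{sec:narrow}). On such words, a register automaton is
simulated run for run by a finite automaton (Section~\ref{sec:finite}).

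Several ingredients have precedents. The alternating sum in
Lemma~\ref{lem:shared} is a version, for words, of the \emph{cogs}
of~\cite{BFKM,YBK}. The relation $\ind$ below is an asymmetric relative of
stationary independence~\cite{TZ}, and amalgamation was used to decide emptiness
in~\cite{BST}. Running an $\NC$ algorithm on an exponentially large automaton is
a known way to obtain PSpace bounds, see for example~\cite{JMP}, and parallel
algorithms are pointed out in~\cite{BFKM} next to the open question. For $(\N;=)$
and $(\Q;<)$, that idea could also be combined with the bound of~\cite{BFKM} on
the length of counterexamples, by restricting to exponentially many data values.
This gives finite automata with a factor $n^{O(k)}$ in their size, and it relies
on these two domains having only one substructure of each finite size. Our
reduction has neither limitation. On the other hand, \cite{GL,YBK} cover some
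domains that we do not, such as vector spaces over finite fields in~\cite{YBK}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for $\{a,\dots,b\}$. Signatures are finite and relational, and
equality is always available. Substructures are induced. A \emph{fact} of a
structure is a statement $R(a_1,\dots,a_q)$ that holds in it, with $R$ in the
signature. Structures on the same set are compared and intersected as sets of
facts. Two structures \emph{agree} on a set if they induce the same substructure
on it.

\paragraph*{Data domains}
By a \emph{class} we mean the finite models of a universal first-order sentence,
including the empty one. We assume that some member is nonempty. A class has
\emph{strong amalgamation} if any two members, on sets $X$ and $Y$, that agree on
$X\cap Y$ are substructures of one member on $X\cup Y$. We use three kinds of
\emph{basic} classes, all of which have strong amalgamation.
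\begin{itemize}
\item A \emph{Horn} class has strong amalgamation and contains the intersection
of any two members on the same set.
\item A \emph{free} class contains the union of any two members that agree on
their common elements. The union has the elements and facts of the two members,
and no others.
\item The \emph{order} class consists of the finite strict linear orders.
\end{itemize}
Let $\K_1,\dots,\K_t$ be basic classes over disjoint signatures, with $t\geq1$.
Their \emph{superposition} $\K$ consists of the structures $S=(S_1,\dots,S_t)$
whose \emph{layers} $S_j\in\K_j$ have a common underlying set. It has strong
amalgamation, layer by layer. By Fra\"iss\'e's theorem~\cite{Hodges} there is a
countably infinite structure $\D$, unique up to isomorphism, whose finite
substructures lie in $\K$ and which has the \emph{extension property}: if
$S\in\K$, then every embedding of a substructure of $S$ into $\D$ extends to $S$.
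We call $\D$ a \emph{layered domain}. From now on $\K$, $t$ and $\D$ are fixed.

\begin{example}
The empty signature gives $(\N;=)$, and one order layer gives $(\Q;<)$. Graphs,
triangle-free graphs, $3$-uniform hypergraphs and tetrahedron-free $3$-uniform
hypergraphs form free classes. Strict partial orders and equivalence relations
form Horn classes. So do metric spaces with distances in $[0,\delta]$, presented
by the relations ``distance at most $i$''. Our results also pass to structures
whose relations are quantifier-free definable in a layered domain, by
substituting the definitions. Examples are the dense cyclic order and the random
tournament, the latter being definable in the ordered Rado graph.
\end{example}

\paragraph*{Register automata}
A \emph{data word} is a sequence $w=(\sigma_1,d_1)\dots(\sigma_m,d_m)$ over
$\Sigma\times\D$, where $\Sigma$ is finite. A \emph{valuation} of registers
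$r_1,\dots,r_k$ is a tuple $\bu\in(\D\cup\{\bot\})^k$. We always assume $k\geq1$.
By $\data(w)$ and $\data(\bu)$ we denote the sets of data values that occur in
$w$ and $\bu$, never counting $\bot$.

A \emph{constraint} is a quantifier-free formula over the signature of $\D$ whose
terms are $\bot$, the input value $\#$, the old register values $r_p$, and the
new register values $\dot r_p$. Relations other than equality are false if an
argument is $\bot$. A GRA has finitely many locations, some of them initial and
some accepting, and finitely many edges $(\ell,\sigma,\varphi,\ell')$, where
$\varphi$ is a constraint. An \emph{accepting run} on $w$ consists of
\begin{itemize}
\item a path of edges $(\ell_{i-1},\sigma_i,\varphi_i,\ell_i)$, for $i\in[1,m]$,
from an initial to an accepting location, and
\item valuations $\bu_0=(\bot,\dots,\bot),\bu_1,\dots,\bu_m$ with
$(\bu_{i-1},d_i,\bu_i)\models\varphi_i$ for all $i$.
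\end{itemize}
\emph{Step} $i$ \emph{involves} $d_i$ and the values in $\bu_{i-1}$ and $\bu_i$.
\emph{Cut} $i$ lies between steps $i$ and $i+1$. The language $L(\A)$ consists of
the words with an accepting run. A GURA is a GRA with at most one accepting run
on every word. An RA is a GRA in which every edge forces each register to keep
its value or to take the input value. Parallel edges with the same label can be
merged by disjunction, so recording edges in runs does not restrict the model
of~\cite{CMQ}.

\begin{example}
Over the random partial order, consider the words of length at least two whose
last value is strictly above all earlier ones. A GRA can guess a value above the
first input, check that the following inputs are below it, and accept on reading
it. Infinitely many runs start on each word, but only the one that guesses the
last value can accept. So this is a GURA.
\end{example}

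A \emph{weighted GRA} $\W$ also assigns an integer weight, written in binary, to
every edge and every accepting location. The weight $\wt(\rho)$ of an accepting
run $\rho$ is the product of the weights of its edges and of its last location.
If $\W$ is finitary, then $\sem{\W}(w)$ is the sum of the weights of the
accepting runs on $w$. Like unambiguity, being finitary is a promise on the
input. An unweighted GRA is given weight $1$ everywhere.

Finitary weighted GRA are closed under sums and differences by disjoint union,
with unused registers kept at $\bot$. They are closed under pointwise products by
the product construction, which adds the numbers of registers. Rational weights
reduce to integer weights: multiplying all weights by a common denominator $q$
multiplies $\sem{\W}(w)$ by $q^{|w|+1}$.

Table~\ref{tab} compares the bounds for universality.

\begin{table}[ht]
\centering\small
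\begin{tabular}{l||l|l|l}
\hline
 & \cite{CMQ} & \cite{BFKM} & this paper\\
\hline
automata & URA & GURA & GURA\\
domains & $(\N;=)$ & $(\N;=)$, $(\Q;<)$ & \textbf{all layered domains}\\
any number of registers & in ExpSpace & in ExpTime & \textbf{PSpace-complete}\\
fixed number of registers & in PSpace & in PTime & \textbf{in NC$^2$}\\
\hline
\end{tabular}
\caption{Universality of unambiguous register automata.}\label{tab}
\end{table}

\section{Basic Notions for Decomposing Data Words}\label{sec:basic}

We first observe that a finitary automaton has little freedom in guessing. Call a
run \emph{anchored} if, for every step $i$,
\begin{itemize}
\item[(A1)] every value in $\data(\bu_i)\setminus\data(\bu_{i-1})$ occurs among
$d_i,\dots,d_m$, and
\item[(A2)] every value in $\data(\bu_{i-1})\setminus\data(\bu_i)$ occurs among
$d_1,\dots,d_i$.
\end{itemize}

\begin{lemma}\label{lem:anchored}
Every accepting run of a finitary weighted GRA is anchored.
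\end{lemma}
\begin{proof}
Suppose a value $e$ violates (A1) or (A2). Then there is a maximal interval
$[s,s']$ of indices $i$ with $e\in\data(\bu_i)$ such that $e$ is not read at any
step in $[s,s'+1]$. Note that $s\geq1$. Let $Z$ be the set of all values involved
in the run. Amalgamate any number of copies of $Z$ over $Z\setminus\{e\}$ and
apply the extension property. This shows that there are infinitely many
$e'\notin Z$ for which the map that fixes $Z\setminus\{e\}$ and sends $e$ to $e'$
is an embedding.

Replace $e$ by such an $e'$ in $\bu_s,\dots,\bu_{s'}$. This applies the embedding
to the steps in $[s,s'+1]$ and changes neither the other steps nor the word. So
the word has infinitely many accepting runs, a contradiction.
\end{proof}

Conditions (A1) and (A2) imply the following for every cut $i\in[0,m]$:
\begin{equation}\label{eq:cut}
\begin{aligned}
&\text{steps $1,\dots,i$ involve only values in }
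 \{d_1,\dots,d_i\}\cup\data(\bu_i),\\
&\text{steps $i+1,\dots,m$ involve only values in }
 \data(\bu_i)\cup\{d_{i+1},\dots,d_m\}.
\end{aligned}
\end{equation}
Taking $i=0$, we see that an anchored run on $w$ involves only values in
$\data(w)$.

Next we describe a canonical way of joining two structures. Let $X$ and $Y$ be
sets of elements of $S\in\K$. We write $X\ind Y$ if both of the following hold.
\begin{itemize}
\item For every Horn or free layer $j$, the restriction of $S_j$ to $X\cup Y$ is
the least member of $\K_j$ on $X\cup Y$ that agrees with $S_j$ on $X$ and on $Y$.
\item For every order layer $<$ and all $a\in X\setminus Y$ and
$b\in Y\setminus X$ with $b<a$, there is $c\in X\cap Y$ with $b<c<a$.
\end{itemize}
This depends only on the substructure on $X\cup Y$, and it holds trivially if $X$
or $Y$ is empty.

\begin{lemma}\label{lem:ind}
\begin{enumerate}
\item[(a)] If $X\ind Y$ holds in two members of $\K$ that agree on $X$ and on
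$Y$, then they agree on $X\cup Y$.
\item[(b)] If $X\ind Y$, $X\cap Y\subseteq X'\subseteq X$ and
$X\cap Y\subseteq Y'\subseteq Y$, then $X'\ind Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Least members are unique. In an order layer, for $a\in X\setminus Y$ and
$b\in Y\setminus X$, we have $b<a$ exactly if $b<c$ and $c<a$ for some
$c\in X\cap Y$. These are comparisons inside $Y$ and inside $X$.

(b) For order layers this is immediate, as $X'\cap Y'=X\cap Y$. For any other
layer $j$ the condition is symmetric in $X$ and $Y$, so it suffices to treat
$Y'=Y$. Let $H\in\K_j$ on $X'\cup Y$ agree with $S_j$ on $X'$ and on $Y$. Since
$X\cap(X'\cup Y)=X'$, we can amalgamate $H$ with the restriction of $S_j$ to $X$.
The result agrees with $S_j$ on $X$ and on $Y$, so it contains all facts of $S_j$
on $X\cup Y$. Hence $H$ contains all facts of $S_j$ on $X'\cup Y$.
\end{proof}

A \emph{path decomposition} of a finite set $V$ is a sequence
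$\bB=(B_1,\dots,B_m)$ of \emph{bags} with union $V$ such that, for every element,
the indices of the bags containing it form an interval. We write $B_{\leq i}$,
$B_{>i}$ and so on for unions of bags. Thus
$B_{\leq i}\cap B_{>i}=B_i\cap B_{i+1}$. We say that $\bB$ \emph{generates} a
structure $S\in\K$ on $V$ if $B_{\leq i}\ind B_{>i}$ for all $i$. Facts of $S$
need not lie inside bags. For instance, a chain in a partial order is generated
by its pairs of consecutive elements.

For a class with strong amalgamation, a \emph{family} on $\bB$ consists of
members $T_i$ on $B_i$ such that $T_i$ and $T_{i+1}$ agree on $B_i\cap B_{i+1}$.
A \emph{completion} is a member on $V$ that induces every $T_i$. Completions
exist, by amalgamating the bags one after another.

\begin{lemma}\label{lem:least}
In a Horn or free class, every family has a least completion. For a member $H$ on
$V$, let $H[\bB]$ be the least completion of the family that $H$ induces on
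$\bB$. Then, for all path decompositions $\bB^1,\dots,\bB^q$ of $V$, the
structure $H[\bB^1]\cap\dots\cap H[\bB^q]$ is in the class.
\end{lemma}
\begin{proof}
In a Horn class, the intersection of all completions is the least one, and the
second claim is immediate. In a free class, the union of the $T_i$ is a
completion, and it is clearly the least one. So $H[\bB]$ keeps exactly the facts
of $H$ that lie inside a bag. The intersection in question is then
$H[\bB^1][\bB^2]\cdots[\bB^q]$, which is in the class.
\end{proof}

To deal with order layers we compare them with an auxiliary linear order $\prec$
on $V$. An \emph{inversion} of an order layer $<$ is a pair $(a,b)$ with
$a\prec b$ and $b<a$. It is a \emph{descent} if $a$ and $b$ are adjacent in $<$.
Swapping the two elements of a descent removes this inversion and changes no
other comparison. We call $\prec$ \emph{compatible} with $\bB$ if $a\prec b$
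whenever $a\in B_{\leq i}\setminus B_{>i}$ and $b\in B_{>i}\setminus B_{\leq i}$
for some $i$.

\begin{lemma}\label{lem:generate}
\begin{enumerate}
\item[(a)] Let $S\in\K$ be a structure on $V$ and let $\prec$ be compatible with
$\bB$. Suppose that $S_j=S_j[\bB]$ for every Horn or free layer, and that every
descent of every order layer lies in a bag. Then $\bB$ generates $S$.
\item[(b)] Every family of members of $\K$ on $\bB$ has a completion generated by
$\bB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $X=B_{\leq i}$ and $Y=B_{>i}$. In a Horn or free layer, a member that
agrees with $S_j$ on $X$ and on $Y$ agrees with it on every bag. So it contains
$S_j[\bB]=S_j$.

In an order layer, suppose that $b<a$, where $a\in X\setminus Y$ and
$b\in Y\setminus X$, with no element of $X\cap Y$ in between. Going up from $b$
to $a$, we find adjacent elements $b'<a'$ with $b'\in Y\setminus X$ and
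$a'\in X\setminus Y$. By compatibility $(a',b')$ is a descent. It lies in no bag,
a contradiction.

(b) Let $\prec$ sort the elements by their first bag, breaking ties arbitrarily.
In each Horn or free layer take the least completion. In each order layer take a
completion with the fewest inversions. A descent that lies in no bag could be
swapped to give a completion with fewer inversions. So (a) applies.
\end{proof}

\section{Narrow Witnesses for Weighted GRA}\label{sec:narrow}

A data word $(\sigma_1,d_1)\dots(\sigma_m,d_m)$ is \emph{$N$-narrow} if some
finite substructure of $\D$ is generated by a path decomposition
$(B_1,\dots,B_m)$ with $d_i\in B_i$ and $|B_i|\leq N$ for all $i$. The empty word
is $N$-narrow. This section proves our main technical result.

\begin{proposition}\label{prop:narrow}
Let $\W$ be a finitary weighted GRA with $k$ registers, and let $N=(2t+1)k+1$. If
$\sem{\W}$ is nonzero on some word, then it is nonzero on an $N$-narrow word of
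the same length.
\end{proposition}

The idea is already visible in a small case.

\begin{example}
Suppose that a one-register GURA over $(\N;=)$ rejects $xy$, and that the values
$1$ and $2$ occur in both $x$ and $y$. Inside $y$ we may rename $1$ to a fresh
value $1'$, or $2$ to a fresh value $2'$, or both, or neither. This gives four
words. An accepting run on one of them carries at most one value across the cut,
so it cannot notice one of the two renamings. In this way the accepting runs on
the four words come in pairs. By unambiguity an even number of the words is
accepted, so a second word is rejected. In that word, fewer values occur on both
sides of the cut.
\end{example}

Over a general domain, the fresh values must be chosen so that they can be
exchanged with the old ones independently of each other.

\begin{lemma}\label{lem:twins}
Let $V\subseteq\D$ be finite and let $a_1,\dots,a_q\in V$ be distinct. There are
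distinct $a'_1,\dots,a'_q\in\D\setminus V$ such that, with
$V'=V\cup\{a'_1,\dots,a'_q\}$, each transposition $\tau_p=(a_p\;a'_p)$ restricts
to an isomorphism between $V'\setminus\{a'_p\}$ and $V'\setminus\{a_p\}$.
\end{lemma}
\begin{proof}
By the extension property it suffices to build a member of $\K$ that extends $V$
and has this property. We do so layer by layer. In an order layer, insert each
$a'_p$ immediately after $a_p$.

In a Horn or free layer, add the new elements one at a time. Suppose that $H$ has
been built on $V\cup\{a'_1,\dots,a'_{p-1}\}$, with $\tau_1,\dots,\tau_{p-1}$ as
automorphisms. The structure $H$ and its copy $\tau_p(H)$ form a family with two
bags. Let $H'$ be its least completion. Each of $\tau_1,\dots,\tau_{p-1}$
preserves both $H$ and $\tau_p(H)$, while $\tau_p$ exchanges them. So all these
maps permute the completions, and therefore fix the least one. Thus
$\tau_1,\dots,\tau_p$ are automorphisms of $H'$.
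\end{proof}

Now fix $\W$ and a length $m\geq1$ at which $\sem{\W}$ is not identically zero.
Among the words of length $m$ and nonzero weight, choose
$w=(\sigma_1,d_1)\dots(\sigma_m,d_m)$ with as many distinct values as possible.
Let $V=\data(w)$.

\begin{lemma}\label{lem:shared}
If $w=xy$, then at most $k$ values occur in both $x$ and $y$.
\end{lemma}
\begin{proof}
Suppose that $a_1,\dots,a_{k+1}$ are distinct and occur in both. Take
$a'_1,\dots,a'_{k+1}$ from Lemma~\ref{lem:twins}. For $I\subseteq[1,k+1]$, let
$y_I$ be $y$ with $a_p$ replaced by $a'_p$ for all $p\in I$. If $I\neq\emptyset$,
then $xy_I$ has more distinct values than $w$, so its weight is zero. Hence
\[
\sum_{I\subseteq[1,k+1]}(-1)^{|I|}\,\sem{\W}(xy_I)=\sem{\W}(w)\neq0 .
\]
The left-hand side is the sum of $(-1)^{|I|}\wt(\rho)$ over all pairs $(I,\rho)$
in which $\rho$ is an accepting run on $xy_I$. Given such a pair, let $\bu$ be
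the valuation of $\rho$ after $x$. It holds at most $k$ values, so there is a
least $p$ such that neither $a_p$ nor $a'_p$ occurs in $\bu$.

By Lemma~\ref{lem:anchored} and \eqref{eq:cut}, the steps after $x$ involve only
values in $V'$, and together they involve only one of $a_p$ and $a'_p$. So
applying $\tau_p$ to these steps preserves their constraints, and it leaves $\bu$
unchanged. The result is an accepting run on $xy_{I\triangle\{p\}}$ with the same
edges. Since $\bu$ is unchanged, repeating the operation gives back $(I,\rho)$.
We have paired off the terms of the sum with opposite signs, so the sum is zero,
a contradiction.
\end{proof}

From here on we keep $w$ fixed as a word over the set $V$, and vary the structure
on $V$. A \emph{candidate} is a path of edges labelled $\sigma_1,\dots,\sigma_m$
from an initial to an accepting location, together with valuations
$\bu_0=(\bot,\dots,\bot),\bu_1,\dots,\bu_m$ over $V\cup\{\bot\}$ that satisfy
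(A1) and (A2). The set $\Omega$ of candidates is finite, and its definition does
not refer to any structure on $V$. A candidate is \emph{valid} in a structure
$S\in\K$ on $V$ if its steps satisfy their constraints in $S$. Put
\[
f(S)=\sum_{\rho\in\Omega\text{ valid in }S}\wt(\rho).
\]
By Lemma~\ref{lem:anchored}, $f(S)$ is the weight of the image of $w$ under any
embedding of $S$ into $\D$. In particular, $f$ is not identically zero.

Let $\first(a)$ and $\last(a)$ be the first and last positions of $a\in V$ in
$w$. Let $a\prec b$ mean $\first(a)<\first(b)$. The \emph{cost} of $S$ is the
number of facts in its Horn and free layers plus the number of inversions in its
order layers. \emph{Fix a structure $S$ of least cost subject to $f(S)\neq0$.}
We use its minimality in the following form.

\begin{lemma}\label{lem:cube}
There is no finite set $J$ with structures $S^I\in\K$ on $V$, for $I\subseteq J$,
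such that
\begin{enumerate}
\item[(i)] $S^\emptyset=S$, and $S^I$ costs less than $S$ for all
$I\neq\emptyset$;
\item[(ii)] for every $\rho\in\Omega$ there is $p\in J$ such that, for all $I$,
the candidate $\rho$ is valid in $S^I$ if and only if it is valid in
$S^{I\cup\{p\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (i), the sum $\sum_I(-1)^{|I|}f(S^I)$ would equal $f(S)\neq0$. By (ii), every
candidate would contribute zero to it.
\end{proof}

Let $L_i=\{a\in V\mid\first(a)\leq i\leq\last(a)\}$. Every element of $L_i$ other
than $d_i$ occurs on both sides of cut $i$, so $|L_i|\leq k+1$ by
Lemma~\ref{lem:shared}. Call a path decomposition $(B_1,\dots,B_m)$ of $V$
\emph{small} if $L_i\subseteq B_i$ and $|B_i\setminus L_i|\leq2k$ for all $i$. We
find a small decomposition for each layer.

\begin{lemma}\label{lem:horn}
For every Horn or free layer $j$ there is a small decomposition $\bB$ with
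$S_j=S_j[\bB]$.
\end{lemma}
\begin{proof}
For a candidate $\rho$, define $\bB^\rho$ by
\[
B^\rho_i=L_i\cup\data(\bu_{i-1})\cup\data(\bu_i).
\]
By (A2), a value $a$ cannot leave the registers at a step before $\first(a)$. By
(A1), it cannot enter them at a step after $\last(a)$. So the bags containing $a$
form an interval around $[\first(a),\last(a)]$, and $\bB^\rho$ is a small
decomposition.

Suppose that $S_j[\bB^\rho]\neq S_j$ for all $\rho\in\Omega$, so that each
$S_j[\bB^\rho]$ is properly contained in $S_j$. For $I\subseteq\Omega$, obtain
$S^I$ from $S$ by replacing layer $j$ with
\[
S_j\cap\bigcap_{\rho\in I}S_j[\bB^\rho].
\]
By Lemma~\ref{lem:least}, $S^I\in\K$. Condition (i) of Lemma~\ref{lem:cube} holds
with $J=\Omega$. Since $S_j[\bB^\rho]$ agrees with $S_j$ on each $B^\rho_i$, the
structures $S^I$ and $S^{I\cup\{\rho\}}$ agree on each $B^\rho_i$. This bag
contains all values involved in step $i$ of $\rho$. So (ii) holds with $p=\rho$,
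contradicting Lemma~\ref{lem:cube}.
\end{proof}

\begin{lemma}\label{lem:order}
For every order layer of $S$ there is a small decomposition in which every
descent of that layer lies in a bag.
\end{lemma}
\begin{proof}
Say that a descent $(a,b)$ \emph{spans} cut $i$ if $\last(a)\leq i<\first(b)$.
The descents spanning one cut are pairwise disjoint. Indeed, their first
components occur only before the cut, their second components occur only after
it, and either component determines the other.

We claim that at most $k$ descents span cut $i$. Otherwise take $k+1$ of them,
say $(a_p,b_p)$ for $p\in J=[1,k+1]$. Obtain $S^I$ by swapping $a_p$ and $b_p$ in
this layer for all $p\in I$. The pairs are adjacent and disjoint, so the result
is a linear order with $|I|$ fewer inversions, and no other comparison changes.
Thus (i) holds. Given a candidate, choose $p$ such that neither $a_p$ nor $b_p$
occurs in its valuation $\bu_i$. By \eqref{eq:cut}, no step before the cut
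involves $b_p$, and no step after it involves $a_p$. So validity of the candidate
does not depend on how $a_p$ and $b_p$ compare. Thus (ii) holds as well,
contradicting Lemma~\ref{lem:cube}. This proves the claim.

Now start from $(L_1,\dots,L_m)$. A descent $(a,b)$ with $\first(b)<\last(a)$
already lies in $L_{\first(b)}$, because $\first(a)<\first(b)$. For every other
descent $(a,b)$, add $a$ to the bags with indices in $[\last(a)+1,\first(b)]$.
This gives a path decomposition in which every descent lies in a bag. An element
added to bag $i$ comes from a descent spanning cut $i-1$, so each bag gains at
most $k$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Take a small decomposition for each of the $t$ layers from Lemmas~\ref{lem:horn}
and~\ref{lem:order}, and let $\bB$ be their union, bag by bag. The $t$ intervals
of an element $a$ all contain $\first(a)$, so $\bB$ is a path decomposition. We
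have $d_i\in B_i$ and $|B_i|\leq k+1+2kt=N$.

Every descent lies in a bag of $\bB$. Enlarging bags can only remove completions,
so $S_j=S_j[\bB]$ for every Horn or free layer. An element outside $B_{>i}$
occurs in $w$ only up to position $i$, and an element outside $B_{\leq i}$ occurs
only after it. So $\prec$ is compatible with $\bB$. By
Lemma~\ref{lem:generate}(a), $\bB$ generates $S$. The image of $w$ under an
embedding of $S$ into $\D$ is therefore $N$-narrow, and its weight is
$f(S)\neq0$.
\end{proof}

\section{Finite Automata for Narrow Words}\label{sec:finite}

A narrow word can be described over a finite alphabet by listing its bags. Let
$\Gamma_N$ consist of the tuples $\gamma=(\sigma,T,d,C^-,C^+)$ in which
$\sigma\in\Sigma$, $T\in\K$ is a structure on a set $B\subseteq[1,N]$, $d\in B$,
and $C^-,C^+\subseteq B$. A word $\gamma_1\dots\gamma_m$ over $\Gamma_N$ is a
\emph{code} if $C^-_1=C^+_m=\emptyset$ and, for all $i<m$, we have
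$C^+_i=C^-_{i+1}$ and the structures $T_i$ and $T_{i+1}$ agree on this set. The
empty word is a code.

Given a code, take disjoint copies of the $T_i$ and glue the $i$th copy to the
next one along $C^+_i$. This yields a family on a path decomposition. Choose a
completion generated by the decomposition, which exists by
Lemma~\ref{lem:generate}(b), and embed it into $\D$. The labels $\sigma_i$ and
the images of the elements $d_i$ form a data word. We call any word obtained in
this way a \emph{decoding} of the code.

Conversely, every $N$-narrow word is a decoding of some code. To see this, go
through its bags from left to right, and give each new element a name in $[1,N]$
that is not in use in the current bag. The sets $C^-$ and $C^+$ record the
intersections with the neighbouring bags.

To state the bounds, let $\nu\geq2$ bound the arities of the signature, and put
\[
\lambda(k)=
\begin{cases}
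k\log_2(k+1)&\text{if $\D$ is $(\N;=)$ or $(\Q;<)$,}\\
k^\nu&\text{otherwise.}
\end{cases}
\]
A member of $\K$ with $O(k)$ elements, together with $O(k)$ pointers into it, can
be stored in $O(\lambda(k))$ bits.

\begin{proposition}\label{prop:finite}
Let $\W$ be a finitary weighted GRA of size $n$ with at most $k$ registers, and
let $N=(2t+1)k+1$. In space $O(\log n+\lambda(k))$ one can compute a finite
weighted automaton $\widehat\W$ over $\Gamma_N$ with the following properties.
\begin{enumerate}
\item[(a)] It has accepting runs only on codes.
\item[(b)] If $w$ is a decoding of a code, then there is a weight-preserving
bijection between the accepting runs of $\W$ on $w$ and those of $\widehat\W$ on
the code.
\end{enumerate}
\end{proposition}

The registers of $\W$ may hold values outside the current bag. Such a value
either belongs to earlier bags, or was guessed and belongs to later ones. The
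finite automaton records which case applies, together with the structure on the
register values and the current intersection of bags.

\begin{proof}
\emph{Construction.} A state of $\widehat\W$ consists of a location $\ell$, a
member of $\K$ on a disjoint union $P\uplus C\uplus F$ with $C\subseteq[1,N]$,
and a valuation $\bv$ over this union with $P\cup F\subseteq\data(\bv)$. We call
$P$, $C$ and $F$ the \emph{past}, \emph{centre} and \emph{future}. States are
taken up to renaming of past and of future elements. A state is initial if $\ell$
is initial and $P=C=F=\emptyset$. It is accepting, with the weight of $\ell$, if
$\ell$ is accepting and $C=F=\emptyset$.

Consider a letter $(\sigma,T,d,C^-,C^+)$, where $T$ has underlying set $B$. A
transition on this letter consists of an edge $(\ell,\sigma,\varphi,\ell')$ of
$\W$, a structure $U\in\K$ on a disjoint union $P\uplus B\uplus F$ that induces
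$T$ on $B$, and valuations $\bv,\bv'$ over $U$, such that in $U$:
\begin{itemize}
\item[(T1)] $P\subseteq\data(\bv)$, $F\subseteq\data(\bv')$, and
$(\bv,d,\bv')\models\varphi$;
\item[(T2)] $(P\cup C^-)\ind(B\cup F)$ and $(P\cup B)\ind(C^+\cup F)$.
\end{itemize}
Transitions are also taken up to renaming of the elements of $P$ and of $F$. A
transition has the weight of its edge. Its source and target carry the structures
induced by $U$, and are as follows.
\[
\begin{array}{l|ccccc}
&\text{location}&\text{valuation}&\text{past}&\text{centre}&\text{future}\\
\hline
\text{source}&\ell&\bv&P&C^-&\data(\bv)\setminus(P\cup C^-)\\
\text{target}&\ell'&\bv'&\data(\bv')\setminus(C^+\cup F)&C^+&F
\end{array}
\]
Parallel transitions are kept distinct. Property (a) follows by looking at the
centres along a run.

To get canonical representatives, name each element of $P\cup F$ after the first
entry of $\bv$, or of $(\bv,\bv')$, that holds it. Letters, states and
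transitions then have descriptions of $O(\log n+\lambda(k))$ bits, and we
enumerate all descriptions. Membership in $\K$ is given by a fixed sentence,
Boolean formulas can be evaluated in logarithmic space, and (T2) can be checked
by going through all structures on the elements of $U$. This gives the space
bound.

For (b), fix a nonempty code and a decoding $w$; the empty word is immediate. Let
$V\subseteq\D$ be the substructure from which $w$ was obtained, generated by
$(B_1,\dots,B_m)$. We identify the underlying set of $T_i$ with $B_i$. Put
$C_i=B_{\leq i}\cap B_{>i}$, which corresponds to both $C_i^+$ and $C_{i+1}^-$.

\smallskip
\emph{From $\W$ to $\widehat\W$.} Take an accepting run on $w$. It is anchored,
so its values lie in $V$. Among the values involved in step $i$, let $P_i$ be
those in $B_{<i}\setminus B_i$ and let $F_i$ be those in $B_{>i}\setminus B_i$. A
value in $P_i$ is not read at step $i$ or later, so
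$P_i\subseteq\data(\bu_{i-1})$ by (A1). Likewise $F_i\subseteq\data(\bu_i)$ by
(A2). Hence the $i$th edge, the substructure on $P_i\cup B_i\cup F_i$, and the
valuations $\bu_{i-1},\bu_i$ satisfy (T1). They satisfy (T2) by
Lemma~\ref{lem:ind}(b), applied to $B_{<i}\ind B_{\geq i}$ and
$B_{\leq i}\ind B_{>i}$. So they form a transition.

The target of this transition and the source of the next one are both the
substructure on $C_i\cup\data(\bu_i)$, in which the elements of
$B_{\leq i}\setminus C_i$ are past and those of $B_{>i}\setminus C_i$ are future.
The first source is initial and the last target is accepting. We obtain an
accepting run of $\widehat\W$ of the same weight, which we call the
\emph{abstraction} of the given run.

\smallskip
\emph{From $\widehat\W$ to $\W$.} Take an accepting run of $\widehat\W$ on the
code, and let its $i$th transition have components $U_i,P_i,F_i,\bv_i,\bv'_i$. We
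show that it is the abstraction of exactly one run. We have $P_1=F_m=\emptyset$.
Consecutive transitions share a state, so for $i<m$ there is an isomorphism
\[
\theta_i\colon C_i\cup\data(\bv'_i)\longrightarrow C_i\cup\data(\bv_{i+1})
\]
between substructures of $U_i$ and $U_{i+1}$ that fixes $C_i$ pointwise, sends
$\bv'_i$ to $\bv_{i+1}$, and preserves past and future. Its domain is the
disjoint union of $\theta_i^{-1}(P_{i+1})$, $C_i$ and $F_i$, and
\[
\theta_i^{-1}(P_{i+1})\subseteq(P_i\cup B_i)\setminus C_i,
\qquad
\theta_i(F_i)\subseteq(B_{i+1}\cup F_{i+1})\setminus C_i .
\]
Consequently there is exactly one sequence of maps $h_i\colon U_i\to V$ such that
\begin{equation}\label{eq:h}
h_i\text{ is the identity on }B_i,\qquad
h_i=h_{i+1}\circ\theta_i\text{ on the domain of }\theta_i .
\end{equation}
Indeed, \eqref{eq:h} defines $h_i$ on $P_i$ by induction from the left, and on
$F_i$ by induction from the right. The same inductions show that $h_i$ maps $P_i$
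injectively into $B_{<i}\setminus B_i$, and $F_i$ injectively into
$B_{>i}\setminus B_i$. So $h_i$ is injective.

We claim that $h_i$ is an embedding. We first show by induction that it is an
embedding on $P_i\cup B_i$, which is clear for $i=1$. If this holds for $i$, then
$h_{i+1}$ is an embedding on $P_{i+1}\cup C_i$ by \eqref{eq:h}. It is also an
embedding on $B_{i+1}$. By Lemma~\ref{lem:ind}(b), applied to (T2) and to
$B_{\leq i}\ind B_{>i}$, we have
\[
(P_{i+1}\cup C_i)\ind B_{i+1}\ \text{ in }U_{i+1},
\qquad
(h_{i+1}(P_{i+1})\cup C_i)\ind B_{i+1}\ \text{ in }V .
\]
By Lemma~\ref{lem:ind}(a), $h_{i+1}$ is an embedding on $P_{i+1}\cup B_{i+1}$.

The same induction from the right, using $B_i\ind(C_i\cup F_i)$, shows that $h_i$
is an embedding on $B_i\cup F_i$. Finally, $(P_i\cup B_i)\ind(C_i\cup F_i)$ holds
in $U_i$ by (T2), and it holds for the images in $V$ by Lemma~\ref{lem:ind}(b).
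One more application of Lemma~\ref{lem:ind}(a) proves the claim.

Put $\bu_0=(\bot,\dots,\bot)$ and $\bu_i=h_i(\bv'_i)$. Then
$\bu_{i-1}=h_i(\bv_i)$ for all $i$. By (T1) and the claim, these valuations and
the given edges form an accepting run on $w$. Its abstraction is the run we
started from. Any accepting run with this abstraction yields maps $U_i\to V$ that
satisfy \eqref{eq:h}, so it has the same valuations, as well as the same edges.
Thus abstraction is a bijection.
\end{proof}

\section{The Complexity of Containment for GURA}\label{sec:complexity}

\subsection{Upper Bounds}

We begin with the problem of deciding whether a weighted automaton is identically
zero.

\begin{proposition}\label{prop:zero}
Given a finitary weighted GRA $\W$ of size $n$ with $k$ registers, one can decide
whether $\sem{\W}=0$ in time $2^{O(\lambda(k))}n^{O(1)}$. One can also decide it
in space $O((\log n+\lambda(k))^2)$, and in $\NC$ if $k$ is fixed.
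\end{proposition}
\begin{proof}
Every code has a decoding, and every $N$-narrow word is a decoding. So, by
Propositions~\ref{prop:narrow} and~\ref{prop:finite}, $\W$ is identically zero if
and only if $\widehat\W$ is.

For finite automata the problem is known to be in $\NC$ (cf.~\cite{Tzeng}), and
we recall why. Suppose there are $s$ states, with initial vector $\alpha$,
transition matrices $M_\gamma$ and final vector $\eta$. If some word has nonzero
weight, then so does a word of length less than $s$~\cite{Sch}. The sum of the
squared weights of all such words is
\[
\sum_{i<s}(\alpha\otimes\alpha)
\Bigl(\sum_\gamma M_\gamma\otimes M_\gamma\Bigr)^{i}(\eta\otimes\eta),
\]
and powers of integer matrices can be computed in $\NC$~\cite{Cook}.

Problems in (logspace-uniform) $\NC$ are solvable in polynomial time, and also in
space quadratic in the logarithm of the input size. The automaton $\widehat\W$ is
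computed in space $O(\log n+\lambda(k))$, so its size and its construction time
are at most $2^{O(\lambda(k))}n^{O(1)}$. This gives the time bound. For the space
bound we do not store $\widehat\W$, but recompute each of its bits on demand. For
fixed $k$, the construction is a logspace reduction.
\end{proof}

\begin{proof}[Proof of the upper bounds in
Theorems~\ref{thm:main}--\ref{thm:weighted}]
Two weighted automata are equivalent if and only if their difference is zero, so
Proposition~\ref{prop:zero} applies. Universality and equivalence of GURA reduce
to containment. It remains to decide $L(\A)\subseteq L(\B)$, where $\A$ is any
GRA and $\B$ has at most $c$ accepting runs on each word. Let $k_\A$ and $k_\B$
be their numbers of registers, and put $k=k_\A+ck_\B$.

The automaton $\A$ need not be finitary, so we make its guesses part of the
input. Add a new label $\$$. The automaton $\A'$ simulates $\A$, but after every
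simulated step it must make $k_\A$ steps labelled $\$$ before it may continue or
accept. These steps keep all registers, and the $p$th of them checks
$r_p=\#\vee r_p=\bot$. All values in an accepting run of $\A'$ occur in the word,
so $\A'$ is finitary.

Obtain $\B'$ from $\B$ by adding, at every location, a loop labelled $\$$ that
keeps all registers. It still has at most $c$ accepting runs on each word. If
$\pi$ erases the letters labelled $\$$, then $\pi(L(\A'))=L(\A)$ and
$L(\B')=\pi^{-1}(L(\B))$. So $L(\A)\subseteq L(\B)$ if and only if
$L(\A')\subseteq L(\B')$.

The function
\begin{equation}\label{eq:product}
w\longmapsto\sem{\A'}(w)\cdot\prod_{i=1}^{c}\bigl(i-\sem{\B'}(w)\bigr)
\end{equation}
is nonzero exactly on $L(\A')\setminus L(\B')$. It is computed by a finitary
weighted GRA with $k$ registers and size $n^{O(c)}$, which can be constructed in
space $O(c\log n)$. Here the input size $n$ includes $c$ in unary. By
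Proposition~\ref{prop:zero}, containment is decidable in space
$O((c\log n+\lambda(k))^2)$, which is polynomial. For $c=1$, the same proposition
gives the time bounds of Theorem~\ref{thm:time} and the $\NC$ bound of
Theorem~\ref{thm:main}.

Finally, let $c=1$ and let $k$ be fixed. Apply Proposition~\ref{prop:finite} to
$\A'$ and to $\B'$ with this same $k$. In logarithmic space we obtain finite
automata $\widehat{\A'}$ and $\widehat{\B'}$ over $\Gamma_N$, and the second is
unambiguous. If a word is accepted by the first and not by the second, then it is
a code, and its decodings lie in $L(\A')\setminus L(\B')$. Conversely, if this
difference is nonempty, then Proposition~\ref{prop:narrow}, applied to
\eqref{eq:product}, shows that it contains an $N$-narrow word. A code for that
word is accepted by $\widehat{\A'}$ and not by $\widehat{\B'}$. This is the
reduction to finite automata claimed in Theorem~\ref{thm:main}. For the opposite
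reduction, view finite automata as RA that ignore the data.
\end{proof}

\subsection{Lower Bounds}

Both lower bounds hold already for universality of deterministic RA that test
only equality. This problem is the same over all infinite domains, and it is a
special case of each problem in Theorems~\ref{thm:main}--\ref{thm:weighted}. So
the next lemma completes their proofs. Its first part is well known
(cf.~\cite{DL,BFKM}).

\begin{lemma}
Universality of deterministic RA over $(\N;=)$ is \PSpace-hard. Unless the
Exponential Time Hypothesis fails, it is not solvable in time
$2^{o(k\log k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Consider a deterministic Turing machine that works on $q$ binary cells. The
automaton first reads and stores two distinct values, which represent $0$ and
$1$. It has one further register for each cell, and it keeps the control state
and the head position in its location. To write a bit, it requires the next input
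to equal the representative of that bit, and stores this input. In this way it
sets up the initial tape and then simulates the machine. Any unexpected input
leads to an accepting sink. The only non-accepting locations are those for the
accepting state of the machine. The automaton is universal if and only if the
machine does not accept.

For the second claim we use the following result of Lokshtanov, Marx and
Saurabh~\cite{LMS}. Unless the Exponential Time Hypothesis fails, one cannot
decide in time $2^{o(q\log q)}$ whether a graph on $[1,q]\times[1,q]$ has a
clique with one vertex in each row. Given such a graph, with edge set $E$ and
$q\geq2$, build an automaton with $2q$ registers that stores the first $2q$ input
values $a_1,\dots,a_q,b_1,\dots,b_q$. On the next letter it tests
\[
\bigwedge_{j<j'}a_j\neq a_{j'}\ \wedge\
\bigwedge_{i<i'}\ \bigvee_{\{(i,j),(i',j')\}\in E}
\bigl(b_i=a_j\wedge b_{i'}=a_{j'}\bigr).
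\]
If the test succeeds, it moves to its only non-accepting location. Otherwise it
moves to an accepting sink. The automaton is deterministic and has size
polynomial in $q$. It rejects some word exactly if the clique exists.
\end{proof}

\end{document}
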